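\documentclass[11pt]{article}

\usepackage[paper=letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XOS}{\texttt{XOS}}
\newcommand{\DSIC}{\texttt{DSIC}}
\newcommand{\BB}{\texttt{BB}}
\newcommand{\FR}{\texttt{FRESCO}}
\newcommand{\SumV}{\mathtt{SumV}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lad}{\mathcal{L}}
\newcommand{\Menu}{\mathcal{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Pay}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{FRESCO: Free-Pass Sharing Contracts for the\\ Multi-Agency Model}
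\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multi-agency model of Shi, Lavi and Zhang, in which $m$ principals with private values finance a project carried out by $n$ agents with hidden actions. Let $\F^s$ denote the best revenue obtainable from a single price accepted by at least $s$ principals. For XOS success probabilities, the best known contract that is dominant-strategy incentive compatible (DSIC) and budget-balanced (BB) is randomized, and loses a factor $O(\log m)$ against the benchmark with budget $\frac14\F^2$. We remove the logarithmic loss and determine how large the benchmark budget can be.

First, a \emph{deterministic} DSIC and BB contract achieves a \emph{constant} approximation against the budget $x\F^s$ for every fixed $x<s/(s+1)$. For $\F^2$ this covers every fraction below $2/3$.

Second, this threshold is sharp: for $x>s/(s+1)$, deterministic contracts lose $\Omega(\sqrt{\log m})$, even with one agent.

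Third, randomization moves the threshold to exactly $1$. A universally DSIC and universally BB contract achieves ratio $O(\frac1\eps\log\frac2\eps)$ against the budget $(1-\eps)\F^1\geq(1-\eps)\F^2$, and every such contract loses $\Omega(\min\{1/\eps,\log m\})$. All our contracts run in polynomial time.
\end{abstract}

\section{Introduction}

A service built by a team is often paid for by many customers. A platform, for instance, may hire engineers to develop a feature that each of its sellers could use. The platform cannot see how hard the engineers work, and it does not know what the feature is worth to any seller. It can raise money by withholding the feature from sellers who do not pay, but every exclusion destroys value.

Shi, Lavi and Zhang~\cite{SLZ26} formalize this situation by extending the multi-agent contract model of~\cite{DEFK23} to $m$ principals. A contract collects bids, declares some principals eligible, and uses their payments to induce effort from a set $S$ of agents. Its objective is the total value of the eligible principals times the success probability $f(S)$. The benchmark makes everyone eligible and hires the best team that a given budget can afford.

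The strength of the benchmark depends on that budget. Write $\pi^k(v)$ for the $k$-th largest value, and let
\[
\F^s(v)=\max_{k\geq s}\,k\cdot\pi^k(v).
\]
For dominant-strategy incentive compatible (\DSIC{}) and budget-balanced (\BB{}) contracts, \cite{SLZ26} rules out guarantees independent of the number $n$ of agents whenever the budget is at least the largest value. Its main positive result under these two constraints is the randomized contract \texttt{SATOSH}, an $O(\log m)$ approximation for the budget $\frac14\F^2(v)$. We know of no later improvement. This paper asks whether the logarithm, the randomization and the fraction $\frac14$ are necessary, and shows that none of them is.

There are two difficulties. When a toll is shared equally, the principals who cannot afford a share may hold all but a $1/\log m$ fraction of the value, so some of them must be admitted at a discount. Moreover, a principal whose bid affects the choice of the team can underbid and settle for a cheaper team. Both effects reduce the payments that truthfulness allows us to collect.

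\paragraph{Our technical tools.}
We combine three tools.

The first is a \emph{ladder}, a list of teams whose success probabilities are geometrically separated. A principal who forces the contract down one step of a ladder loses most of her allocation, so this option gives her only a small rent. As a result the team can be chosen directly from the fixed-price revenue of the bids, without setting half of the principals aside to estimate it.

The second is the \emph{FREe-pass Sharing COntract} (\FR{}). It shares the toll equally among the largest coalition that can afford it, and also admits every principal who holds a \emph{pass}. Whether a principal holds a pass does not depend on her own bid. We show that the contract is \DSIC{}, and that it is \BB{} provided passes are scarce among the highest bidders.

The third is a deterministic rule for issuing passes. For all $k$ simultaneously, the pass holders among the $k$ highest bidders must be few enough to protect the revenue and numerous enough to capture the value. We achieve this with a signed count of pairs of the other bidders, reduced modulo a constant.

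\paragraph{Our results.}
As in~\cite{SLZ26}, $f$ is strictly monotone and \XOS{}. Table~\ref{tab:results} summarizes our three results.

Our first result is a deterministic \DSIC{} and \BB{} contract with ratio $O_s(1/\eps)$ against the budget $(1-\eps)\frac{s}{s+1}\F^s$ (Theorem~\ref{thm:det}). For the budget $\frac14\F^1\geq\frac14\F^2$, a simpler version has ratio $8\theta$ (Theorem~\ref{thm:parity}), where $\theta$ is the constant lost in selecting agents. The bound proved for \texttt{SATOSH} is $4\theta\mathcal H_m$, with the same $\theta$ and the harmonic number $\mathcal H_m$.

Our second result is that $s/(s+1)$ cannot be increased. Against any larger fraction of $\F^s$, deterministic contracts have ratio $\Omega(\sqrt{\log m})$ (Theorem~\ref{thm:detlb}).

Our third result is a universally \DSIC{} and universally \BB{} contract with ratio $O(\frac1\eps\log\frac2\eps)$ against $(1-\eps)\F^1$ (Theorem~\ref{thm:rand}), together with a lower bound of $\Omega(\min\{1/\eps,\log m\})$ that also holds for $\F^2$ (Theorem~\ref{thm:randlb}). Since $\F^1(v)\geq\max_j v^j$, the $\Omega(n)$ lower bound of~\cite{SLZ26} for the budget $\max_j v^j$ disappears once that budget is reduced by any fixed percentage.

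\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Budget $x\F^s$ & Deterministic & Randomized\\
\hline
$s=2$, $x=1/4$, from~\cite{SLZ26} & --- & $O(\log m)$\\
\hline
$x<s/(s+1)$ & $O(1)$ & $O(1)$\\
$s/(s+1)<x<1$ & $\Omega(\sqrt{\log m})$ and $O(\log m)$ & $O(1)$\\
$x=1$ & $\Omega(\log m)$ & $\Omega(\log m)$\\
\hline
\end{tabular}
\caption{Approximation ratios of \DSIC{} and \BB{} contracts for fixed $s$ and $x$.}
\label{tab:results}
\end{table}

These results locate both thresholds for constant approximation. We leave open the deterministic ratio at $x=s/(s+1)$, its exact growth above that point, and the factor $\log(2/\eps)$ between the randomized bounds.

\paragraph{Other related literature.}
The agent side of our contracts comes from~\cite{SLZ26}, which builds on budget-constrained contract design for one principal~\cite{AHT25,FGPS25}. Alon et al.~\cite{ALST24} study welfare with privately informed principals and a single agent.

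With one agent, the model is an excludable public good. Equal sharing by the largest willing coalition is the Shapley mechanism of Moulin and Shenker~\cite{MS01}. Dobzinski et al.~\cite{DMRS18} use equal-revenue distributions to prove a logarithmic lower bound for a different objective, the social cost. In Bayesian models, random admission appears in~\cite{Hellwig10}, and the limits on provision in large markets are studied in~\cite{MP90,Norman04}. Our randomized lower bound adapts that large-market argument.

The benchmarks $\F^s$ and the idea of bid-independent offers come from competitive auctions~\cite{FGHK02,GHKSW06}. Ladders resemble the consensus estimates of Goldberg and Hartline~\cite{GH03}, which round revenue to a randomly shifted geometric grid; we round the success probability instead. The closest precedent for our pass rule is the deterministic coin flipping of Aggarwal et al.~\cite{AFGHIS11}, which uses the sign of a permutation to mark every second bidder in sorted order. Theorem~\ref{thm:parity} uses their device directly. Reaching $s/(s+1)$ requires a sparser marking, which we construct in Section~\ref{sec:pass}.

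\section{Preliminaries}\label{sec:prelim}

\paragraph{Multi-agency model.}
We follow~\cite{SLZ26}. An instance is $\mathcal I=\langle m,n,f,v,c\rangle$. Agent $i\in[n]$ may exert hidden effort at a public cost $c_i>0$. If the set $S$ exerts effort, the project succeeds with probability $f(S)$. The public function $f$ satisfies $f(\emptyset)=0$, is strictly monotone, and is \XOS{}, that is, a maximum of additive functions. Principal $j\in[m]$ has a private value $v^j\geq0$ for success.

\paragraph{Contracts and incentives.}
A contract maps a bid profile $b\in\mathbb R^m_{\geq0}$ to an eligibility profile $\delta\in\{0,1\}^m$, payments $\Pay^j(b)\geq0$ from the principals to a broker, and transfers $t_i(b)\geq0$ from the broker to the agents. Money moves only upon success, and ineligible principals pay nothing. The agents play the pure Nash equilibrium $S$ that is best for the principals, with ties resolved toward larger $f(S)$. The \emph{effective allocation} of principal $j$ is $\A(b;j)=\delta^jf(S)$, and her utility is $(v^j-\Pay^j(b))\A(b;j)$.

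The contract is \DSIC{} if, for every $b^{-j}$, bidding $v^j$ maximizes this utility and makes it nonnegative. It is \BB{} if $\sum_j\Pay^j(b)=\sum_it_i(b)$ for all $b$. A random contract is \emph{universally} \DSIC{} and \BB{} if it is a distribution, independent of the bids, over deterministic \DSIC{} and \BB{} contracts.

The least total transfer under which $S$ is an equilibrium is~\cite{DEFK23}
\[
Q(S)=\sum_{i\in S}\frac{c_i}{f(S)-f(S\setminus\{i\})}.
\]
Suppose that $S\neq\emptyset$ and the principals pay at least $Q(S)$. Give each member of $S$ his term of this sum, and give the surplus to one member. Then $S$ is an equilibrium, and it contains every other equilibrium because unpaid agents do not work. To implement $S$ with exact budget balance, it is therefore enough to collect $Q(S)$.

\begin{lemma}[{\cite{Myerson81}; \cite[Section 4]{SLZ26}}]\label{lem:myerson}
Suppose that $\A(b;j)$ is nondecreasing in $b^j$ for every $j$. Set $\Pay^j(b)=0$ if $\A(b;j)=0$, and otherwise
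\begin{equation}\label{eq:pay}
\Pay^j(b)=b^j-\frac1{\A(b;j)}\int_0^{b^j}\A(z,b^{-j};j)\,dz .
\end{equation}
These payments are nonnegative and make the allocation rule \DSIC{}.
\end{lemma}

\paragraph{Benchmarks and approximation.}
Principals are \emph{ranked} by decreasing bid, with ties going to the smaller index. Let $\pi^k(b)$ be the bid of rank $k$, and let $b^X$ be the restriction of $b$ to $X\subseteq[m]$. For an integer $s\geq1$, let $\F^s(b)=\max_{k\geq s}k\pi^k(b)$, or $0$ if there are fewer than $s$ bids. Write $\F^s_x=x\F^s$ and $\SumV(v)=\sum_jv^j$. For a budget function $R\leq\SumV$, define
\[
g(B)=\max\{f(S):Q(S)\leq B\},\qquad \OPT(\mathcal I,R)=\SumV(v)\cdot g(R(v)).
\]
This is the benchmark of~\cite{SLZ26}.\footnote{There the maximum is over \DSIC{} contracts that transfer at most $R(v)$ at $v$. The two forms agree for $R\leq\SumV$: to obtain an affordable $S$, post prices $p^j\leq v^j$ summing to $Q(S)$ and hire $S$ exactly when everyone accepts.} A contract is \emph{$(\zeta,R)$-approximate} if its \emph{eligible value} $\sum_jv^j\A(v;j)$, in expectation over its coins, is at least $\OPT(\mathcal I,R)/\zeta$ for every $v$.

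\paragraph{Menus and oracles.}
For a family $\Menu$ of nonempty agent sets, let $\Menu(B)$ be a member maximizing $f$ subject to $Q(S)\leq B$, or $\emptyset$ if no member is affordable. Then $f(\Menu(B))$ is nondecreasing in $B$. We call $\Menu$ a \emph{$\theta$-menu} if $f(\Menu(B))\geq g(B)/\theta$ for all $B\geq0$.

We access $f$ by value queries and $\alpha$-demand queries for a fixed $\alpha\in(0,1]$. Given additive prices $a$, the latter return a set $S$ with $f(S)-a(S)\geq\alpha f(S')-a(S')$ for all $S'$. The nonempty tags of the tagged partition in~\cite{SLZ26} give the following.

\begin{lemma}[{\cite[Section 5]{SLZ26}, using \cite{AHT25,FGPS25}}]\label{lem:menu}
A $\theta$-menu with $\theta=O(1/\alpha^2)$ can be computed from $f$ and $c$ in deterministic polynomial time with value and $\alpha$-demand queries.
\end{lemma}

Fix such a menu $\Menu$ from now on. This is our only use of the \XOS{} assumption. If running time is ignored, our upper bounds hold for every strictly monotone $f$ with $\theta=1$.

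\section{Ladder Selection}\label{sec:ladder}

This section thins out the menu so that any two remaining teams differ substantially in quality.

\begin{definition}[Ladder]
Let $\eta\in(0,1)$. A family $\Lad\subseteq\Menu$ is an \emph{$\eta$-ladder} if any two distinct members with $f(S')\leq f(S)$ satisfy $f(S')\leq\eta f(S)$.
\end{definition}

In particular, distinct members of a ladder have distinct success probabilities.

\begin{lemma}\label{lem:detladder}
One can compute in polynomial time an $\eta$-ladder $\Lad$ with $f(\Lad(B))\geq\eta\, g(B)/\theta$ for all $B\geq0$.
\end{lemma}

\begin{proof}
Scan $\Menu$ in nondecreasing order of $Q$. Keep the first set, and keep a later set if its success probability is at least $1/\eta$ times that of the last set kept. The kept sets form an $\eta$-ladder. Every $S\in\Menu$ has a kept set $S'$ with $Q(S')\leq Q(S)$ and $f(S')\geq\eta f(S)$. Apply this to $S=\Menu(B)$ when that set is nonempty.
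\end{proof}

A random choice among several ladders loses less.

\begin{lemma}\label{lem:randladder}
Let $D=\lceil\log_2(2/\eta)\rceil$. One can compute in polynomial time $\eta$-ladders $\Lad_1,\dots,\Lad_D$ with $\sum_{u=1}^Df(\Lad_u(B))\geq g(B)/(2\theta)$ for all $B\geq0$.
\end{lemma}

\begin{proof}
For each integer $t\geq0$, let $S_t$ minimize $Q$ among the members of $\Menu$ with $2^{-t-1}<f(S)\leq2^{-t}$, if there are any. Put $\Lad_u=\{S_t:t\equiv u\pmod D\}$. For $t'\geq t+D$ we have $f(S_{t'})/f(S_t)<2^{1-D}\leq\eta$, so each $\Lad_u$ is an $\eta$-ladder. If $\Menu(B)$ lies in class $t$, then $Q(S_t)\leq B$ and $f(S_t)\geq f(\Menu(B))/2$, and $S_t$ belongs to one of the ladders.
\end{proof}

\section{Toll Sharing with Free Passes}\label{sec:fresco}

All our contracts are instances of one template. Fix an integer $s\geq1$ and a set $X\subseteq[m]$ of potential payers, both independent of the bids.

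\begin{definition}[Support]
A set $W\subseteq X$ \emph{supports} a toll $\tau>0$ at $b$ if $|W|\geq s$ and $b^j\geq\tau/|W|$ for every $j\in W$.
\end{definition}

A supporting set exists exactly when $\tau\leq\F^s(b^X)$. A union of supporting sets is supporting, so in that case one of them contains all the others. We call it the \emph{coalition} for $\tau$ at $b$. The coalition $W$ consists of the $|W|$ highest-ranked members of $X$, since any other member bidding at least $\tau/|W|$ could be added to it.

\begin{definition}[Pass rule]
A \emph{pass rule} maps each $b$ to a set $Z(b)\subseteq[m]$ of pass holders, so that whether $j\in Z(b)$ depends only on $b^{-j}$. For $\kappa\in(0,1]$, the rule is \emph{$\kappa$-safe} if, for all $b$ and all $k$ with $s<k\leq|X|$, at least $\kappa k$ of the $k$ highest-ranked members of $X$ hold no pass.
\end{definition}

\begin{algorithm}[ht]
\caption{Free-Pass Sharing Contract (\FR{})}
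\label{alg:fresco}
\KwIn{bids $b$; parameters $s$ and $X$, an $\eta$-ladder $\Lad$, a $\kappa$-safe pass rule $Z$}
\KwOut{eligibility $\delta$, agent set $S$, payments $\Pay$}
$\lambda\leftarrow\kappa(1-\eta)$\;
$S\leftarrow\Lad\big(\lambda\F^s(b^X)\big)$\;
\If{$S=\emptyset$}{\textbf{return} $\vec0,\emptyset,\vec0$\;}
$\tau\leftarrow Q(S)/\lambda$\;
$W\leftarrow$ the coalition for $\tau$ at $b$\;
$\delta\leftarrow$ the indicator vector of $W\cup Z(b)$\;
\textbf{return} $\delta$, $S$, and the payments of Lemma~\ref{lem:myerson}\;
\end{algorithm}

Algorithm~\ref{alg:fresco} states the template. Its coalition exists because $0<\tau\leq\F^s(b^X)$. We first check monotonicity, and then bound the payments from below.

\begin{lemma}\label{lem:monotone}
In \FR{}, $\A(b;j)$ is nondecreasing in $b^j$.
\end{lemma}

\begin{proof}
We may assume $\A(b;j)>0$. Let $b'$ arise from $b$ by raising $j$'s bid, and let $S',\tau',W'$ be computed at $b'$. Since $\F^s$ is nondecreasing, $f(S')\geq f(S)$. It remains to show that $j$ is eligible at $b'$. If she holds a pass at $b$, she holds one at $b'$. Otherwise $j\in W$, and there are two cases.

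If $S'=S$, then $W$ still supports $\tau'=\tau$ at $b'$, so $j\in W\subseteq W'$.

If $S'\neq S$, then $f(S')>f(S)$. Hence $S'$ was unaffordable at $b$, which means $\tau'>\F^s(b^X)$. Thus $W'$ supports $\tau'$ at $b'$ but not at $b$. Only $j$'s bid has changed, so $j\in W'$.
\end{proof}

\begin{lemma}\label{lem:share}
Suppose that $S\neq\emptyset$ and $j\in W$. If $j\notin Z(b)$ or $|W|=s$, then $\Pay^j(b)\geq(1-\eta)\tau/|W|$.
\end{lemma}

\begin{proof}
Let $q=f(S)$ and $p=\tau/|W|\leq b^j$. We claim that $\A(z,b^{-j};j)\leq\eta q$ for all $z<p$. Let $S'$ be selected at $(z,b^{-j})$, so $f(S')\leq q$. If $S'\neq S$, then $S'$ is empty or is another member of the ladder, and $f(S')\leq\eta q$.

Suppose instead that $S'=S$, and let $W'$ be the coalition at $(z,b^{-j})$. It supports $\tau$ at $b$ as well, so $W'\subseteq W$. Since $z<p\leq\tau/|W'|$, we have $j\notin W'$. Therefore $|W|>|W'|\geq s$, and the hypothesis says that $j$ holds no pass. She is then ineligible at $(z,b^{-j})$, which proves the claim.

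By the claim and Lemma~\ref{lem:monotone}, the integral in Eq.~\eqref{eq:pay} is at most $\eta qp+q(b^j-p)$. This gives $\Pay^j(b)\geq(1-\eta)p$.
\end{proof}

\begin{theorem}\label{thm:fresco}
\FR{} is \DSIC{} and \BB{}. It runs in polynomial time whenever the pass rule does.
\end{theorem}

\begin{proof}
If $S=\emptyset$, no money moves and no agent works. Otherwise Lemma~\ref{lem:share} applies to at least $\kappa|W|$ members of $W$: to all of them if $|W|=s$, and to those without a pass if $|W|>s$. All other payments are nonnegative, so the total is at least $\kappa(1-\eta)\tau=Q(S)$. Hence $S$ is implemented with exact budget balance. Lemmas~\ref{lem:myerson} and~\ref{lem:monotone} give \DSIC{}.

The set $S$ and the coalition are found by sorting the bids. For fixed $b^{-j}$, the function $z\mapsto\A(z,b^{-j};j)$ can change only at the points $Q(S')/(\lambda k)$ with $S'\in\Lad$ and $k\in[m]$. Evaluating it once between each two consecutive points yields the integral in Eq.~\eqref{eq:pay}.
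\end{proof}

\section{A Deterministic Pass Rule}\label{sec:pass}

We would like to give a pass to one principal in every few consecutive ranks. The obstacle is that a principal's rank depends on her own bid, while her pass must not. The next theorem provides a sufficient substitute.

\begin{theorem}\label{thm:pass}
For every integer $d\geq2$ there is a pass rule, computable in time polynomial in $m$ and $d$, with the following property. For every $b$ and every $k\in[m]$, the number $N(k)$ of pass holders among the $k$ highest-ranked principals satisfies
\[
N(k)\leq\max\Big\{1,\frac kd\Big\}\qquad\text{and}\qquad\max\{1,N(k)\}\geq\frac{k}{256d^3}.
\]
\end{theorem}

\subsection{Construction}

Set
\[
\Lambda=8d,\qquad M=16d^2=\Lambda^2/4,\qquad r_0=1,\qquad r_y=M\Lambda^{y-1}\quad(y\geq1).
\]
Let $Y\geq1$ be the least index with $r_Y\geq m$. Add dummy principals $m+1,\dots,r_Y$ who bid zero. They are ranked last, so the ranks of the real principals are unchanged. As $r_Y\leq\max\{M,\Lambda m\}$, we may assume in this section that $m=r_Y$.

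To decide on principal $j$, delete her and rank the other $m-1$ principals. For $\ell\neq j$, define the \emph{block} $\beta_j(\ell)$ to be the index $y\in[Y]$ such that $\ell$'s position in this shortened ranking lies in $[r_{y-1},r_y)$. Define the score
\begin{equation}\label{eq:score}
h^j=\sum_{\ell<j}(-1)^{\beta_j(\ell)}\;-\sum_{\substack{\ell<\ell',\ \ j\notin\{\ell,\ell'\}\\ \beta_j(\ell)<\beta_j(\ell')}}(-1)^{\beta_j(\ell')} .
\end{equation}
Here $\ell<j$ and $\ell<\ell'$ compare indices, not bids. Principal $j$ receives a pass if and only if $M$ divides $h^j$. The score depends only on $j$ and $b^{-j}$, so this is a pass rule $Z$, and it is computable in polynomial time.

\subsection{Counting the passes}

Fix $b$. For $y\in[Y]$, let $C_y$ be the set of principals whose rank in the full ranking lies in $[r_{y-1},r_y]$. Consecutive sets $C_y$ share one principal. Let $U_y$ be the set of principals whose rank lies in $[r_{t-1},r_t)$ for some $1\leq t<y$ with $t\equiv y\pmod2$. Thus $U_1=U_2=\emptyset$, and $|U_y|\leq r_{y-2}-1$ for $y\geq2$.

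The signs in Eq.~\eqref{eq:score} are chosen so that differences of scores within $C_y$ depend only on $C_y$ and the much smaller set $U_y$.

\begin{lemma}\label{lem:score}
For each $y\in[Y]$ there is an integer $\Gamma_y$ such that every $j\in C_y$ satisfies
\[
h^j=\Gamma_y+(-1)^y\Big(\big|\{\ell\in C_y:\ell<j\}\big|+2\,\big|\{\ell\in U_y:\ell<j\}\big|\Big).
\]
\end{lemma}

\begin{proof}
Delete any $j\in C_y$. In the shortened ranking, a block $t<y$ consists of the principals of full rank in $[r_{t-1},r_t)$, block $y$ is $C_y\setminus\{j\}$, and a block $t>y$ consists of those of full rank in $(r_{t-1},r_t]$. Hence there is a single function $\beta:[m]\to[Y]$, with $\beta^{-1}(y)=C_y$, that agrees with $\beta_j$ on $[m]\setminus\{j\}$ for every $j\in C_y$.

Let $\Phi$ be the sum of $(-1)^{\beta(\ell')}$ over all pairs $\ell<\ell'$ in $[m]$ with $\beta(\ell)<\beta(\ell')$. The second sum in Eq.~\eqref{eq:score} is $\Phi$ minus the terms of the pairs containing $j$. Therefore
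\[
h^j=-\Phi+\sum_{\ell<j}(-1)^{\beta(\ell)}+\sum_{\ell<j:\ \beta(\ell)<y}(-1)^y+\sum_{\ell>j:\ \beta(\ell)>y}(-1)^{\beta(\ell)}.
\]
Consider the total contribution of a principal $\ell$ to these three sums.
\begin{itemize}
\item If $\beta(\ell)>y$, she contributes $(-1)^{\beta(\ell)}$, whether $\ell<j$ or $\ell>j$.
\item If $\beta(\ell)=y$, she contributes $(-1)^y$ when $\ell<j$, and nothing otherwise.
\item If $\beta(\ell)<y$, she contributes $(-1)^{\beta(\ell)}+(-1)^y$ when $\ell<j$, and nothing otherwise. This quantity is $2(-1)^y$ if $\ell\in U_y$, and zero if not.
\end{itemize}
The lemma follows with $\Gamma_y=-\Phi+\sum_{\ell:\beta(\ell)>y}(-1)^{\beta(\ell)}$.
\end{proof}

\begin{lemma}\label{lem:window}
The set $C_1$ contains exactly one pass holder. For every $y\in[Y]$,
\[
\frac{r_y}{2M}\leq|Z(b)\cap C_y|\leq\frac{5r_y}{4M}.
\]
\end{lemma}

\begin{proof}
List $C_y$ by increasing index. The indices in $U_y$ cut this list into at most $|U_y|+1$ runs. By Lemma~\ref{lem:score}, the scores along a run are consecutive integers. The number of passes in a run therefore differs from its length divided by $M$ by less than one.

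For $y=1$ there is a single run of length $M=r_1$, which contains exactly one pass. For $y\geq2$, summing over the runs gives
\[
\Big|\,|Z(b)\cap C_y|-\frac{|C_y|}M\Big|\leq|U_y|+1\leq r_{y-2}\leq\frac{r_y}{4M}.
\]
The last step is an equality for $y\geq3$, and reads $1\leq\Lambda/4$ for $y=2$. Finally, $|C_y|=r_y-r_{y-1}+1$ lies between $\frac34r_y$ and $r_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pass}]
For $k\leq M$, Lemma~\ref{lem:window} gives $N(k)\leq1$, and $k/(256d^3)\leq1$. For $k>M$, choose $y\geq2$ with $r_{y-1}<k\leq r_y=\Lambda r_{y-1}$. The top $k$ principals include all of $C_{y-1}$ and are covered by $C_1,\dots,C_y$. Hence
\[
N(k)\geq\frac{r_{y-1}}{2M}\geq\frac{k}{2M\Lambda}=\frac k{256d^3}
\qquad\text{and}\qquad
N(k)\leq\frac5{4M}\sum_{t=1}^yr_t\leq\frac{2r_y}M\leq\frac{2\Lambda k}M=\frac kd.\qedhere
\]
\end{proof}

\section{Deterministic Contracts: Upper and Lower Bounds}\label{sec:det}

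We now assemble the three tools, and then show that the resulting range of benchmark budgets cannot be extended beyond $\frac{s}{s+1}\F^s$.

\subsection{Constant-Approximate Deterministic Contracts}

Throughout this subsection, $X=[m]$ and $\Lad$ is the ladder of Lemma~\ref{lem:detladder}.

\begin{lemma}\label{lem:welfare}
Let $\rho>0$. Suppose that whenever $S\neq\emptyset$, at least $\rho k$ of the $k$ highest-ranked principals are eligible, for every $k\in[m]$. Then \FR{} is $\big(\theta/(\rho\eta),\F^s_\lambda\big)$-approximate.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:detladder}, $f(S)\geq\eta\,g(\lambda\F^s(v))/\theta$. If $S=\emptyset$, the benchmark is therefore zero. Otherwise let $e(k)$ count the eligible principals among the top $k$, and set $\pi^{m+1}(v)=0$. Summation by parts gives
\[
\sum_j\delta^jv^j=\sum_{k=1}^me(k)\big(\pi^k(v)-\pi^{k+1}(v)\big)\geq\rho\sum_{k=1}^mk\big(\pi^k(v)-\pi^{k+1}(v)\big)=\rho\,\SumV(v).
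\]
Multiplying the two bounds completes the proof.
\end{proof}

\begin{theorem}\label{thm:det}
Let $s\geq1$, $\eps\in(0,1)$ and $x=(1-\eps)\frac s{s+1}$. There is a deterministic polynomial-time \DSIC{} and \BB{} contract that is $\big(256(s+1)^3\theta/\eps,\ \F^s_x\big)$-approximate.
\end{theorem}

\begin{proof}
Run \FR{} with $\eta=\eps$ and the rule of Theorem~\ref{thm:pass} for $d=s+1$. For $k>s$ we have $N(k)\leq k/(s+1)$. The rule is thus $\kappa$-safe for $\kappa=s/(s+1)$, so $\lambda=x$ and Theorem~\ref{thm:fresco} applies. When $S\neq\emptyset$, the highest-ranked principal is in the coalition and all pass holders are eligible. So at least $\max\{1,N(k)\}$ of the top $k$ principals are eligible. Apply Lemma~\ref{lem:welfare} with $\rho=1/(256d^3)$.
\end{proof}

For the fraction $\frac14$ used in~\cite{SLZ26}, the alternating rule of~\cite{AFGHIS11} is sparse enough and gives a small constant.

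\begin{theorem}\label{thm:parity}
There is a deterministic polynomial-time \DSIC{} and \BB{} contract that is $(8\theta,\F^1_{1/4})$-approximate, and hence $(8\theta,\F^2_{1/4})$-approximate.
\end{theorem}

\begin{proof}
Let $\operatorname{inv}(b)$ count the pairs of principals in which the one with the larger index is ranked higher. Give $j$ a pass if $j+\operatorname{inv}(b^{-j})$ is even. Suppose that $j$ has rank $k$ and that $a$ principals of smaller index are ranked above her. She belongs to $(k-1-a)+(j-1-a)$ of the counted pairs, so
\[
j+\operatorname{inv}(b^{-j})\equiv k+\operatorname{inv}(b)\pmod2.
\]
Passes thus alternate along the ranking. Since $\lfloor k/2\rfloor\geq k/3$ for $k\geq2$, the rule is $\frac13$-safe for $s=1$. Take $\eta=\frac14$, so that $\lambda=\frac14$. When $S\neq\emptyset$, the eligible ranks include either all odd ranks, or rank $1$ and all even ranks. In both cases Lemma~\ref{lem:welfare} applies with $\rho=\frac12$. Theorem~\ref{thm:fresco} gives the remaining properties.
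\end{proof}

Without any passes, \FR{} retains a logarithmic ratio for every fixed fraction below one.

\begin{corollary}\label{cor:nopass}
For $\eps\in(0,1)$, there is a deterministic polynomial-time \DSIC{} and \BB{} contract that is $(\theta\mathcal H_m/\eps,\F^1_{1-\eps})$-approximate.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:fresco} with $s=\kappa=1$, $\eta=\eps$ and $Z\equiv\emptyset$. If $S\neq\emptyset$, a set of top bidders attaining $\F^1(v)$ supports $\tau$, so the coalition has value at least $\F^1(v)$. Moreover $\SumV(v)\leq\mathcal H_m\F^1(v)$, because $\pi^k(v)\leq\F^1(v)/k$. Lemma~\ref{lem:detladder} gives $f(S)\geq\eps\,g(\F^1_{1-\eps}(v))/\theta$, and the claim follows.
\end{proof}

\subsection{An Impossibility Result for Deterministic Contracts}\label{sec:detlb}

Both of our lower bounds use one agent with $f(\{1\})=1$. Say that $j$ is \emph{served} at $b$ if $\A(b;j)=1$, and let $p^j(b)=\Pay^j(b)\A(b;j)$ be the amount she actually pays.

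\begin{lemma}\label{lem:oneagent}
Consider a deterministic \DSIC{} and \BB{} contract for this setting, and suppose that $j$ is served at $b$. Then $\sum_\ell p^\ell(b)\geq c_1$ and $p^j(b)\leq b^j$. With $b^{-j}$ fixed, $j$ is served at every higher bid, and she pays the same amount at all bids at which she is served.
\end{lemma}

\begin{proof}
The agent works only for a transfer of at least $c_1$, so \BB{} gives the first inequality. Nonnegative utility gives the second. With a value above $b^j$, principal $j$ would earn positive utility by bidding $b^j$, so she must be served when truthful. If two served bids had different payments, she would report the cheaper one in place of the other.
\end{proof}

\paragraph{A hard distribution.}
For $m\geq4$, let
\[
K=\big\lfloor\tfrac12\log_2m\big\rfloor,\qquad a=2^{-K-1},\qquad\mu=am\geq\tfrac12\sqrt m .
\]
A draw $\xi\sim\mathcal D$ equals $1$ with probability $a$, equals $2^{-t-2}$ with probability $2^ta$ for each $t\in[K]$, and equals $0$ with the remaining probability $a$. Direct calculation gives
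\begin{equation}\label{eq:dist}
\E[\xi]=a\Big(1+\frac K4\Big),\qquad u\cdot\Pr[\xi\geq u]\leq\frac a2\quad\text{for every $u<1$ in the support.}
\end{equation}
Suppose that a principal bids $\sigma\xi$ for some $\sigma>0$, and that the other bids are fixed. If $u$ is the least support point at which she is served, Lemma~\ref{lem:oneagent} bounds her expected payment by $\sigma u\Pr[\xi\geq u]$. In particular it is always at most $\sigma a$.

\begin{theorem}\label{thm:detlb}
Fix $s\geq1$ and $x$ with $\frac s{s+1}<x\leq1$. Every deterministic \DSIC{} and \BB{} contract that is $(\zeta,\F^s_x)$-approximate has $\zeta=\Omega(\sqrt{\log m})$, even with one agent.
\end{theorem}

\begin{proof}
Let $c_1=1$, assume that $\zeta$ is finite, and set
\[
w=\frac1{x(s+1)},\qquad\bar w=\frac1{xs}>w,\qquad\Delta=1-sw>0,\qquad\sigma=\frac1{\mu\sqrt K}.
\]
Take $m\geq2s$ large enough that $\sigma\leq\Delta/2$. Principals $1,\dots,s$ have value $\bar w$. Each other principal has value $\sigma$ times an independent draw from $\mathcal D$. Since $\F^s_x(v)\geq xs\bar w=1$, the benchmark is always $\SumV(v)$. We show that each $j>s$ is rarely served.

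Fix $j>s$, and call the principals outside $[s]\cup\{j\}$ \emph{outsiders}. For $J\subseteq[s]$, let $b_J$ be the profile in which the members of $J$ bid $\bar w$, the other members of $[s]\cup\{j\}$ bid $w$, and the outsiders bid their values. The outsiders' total payment at $b_J$ has expectation at most $m\sigma a=1/\sqrt K$. Let $E_j$ be the event that this payment is at least $\Delta/2$ for some $J$. Then $E_j$ is independent of $v^j$, and Markov's inequality with a union bound gives
\[
\Pr[E_j]\leq\frac{2^{s+1}}{\Delta\sqrt K}.
\]

Suppose that $E_j$ does not occur. We prove by induction on $|J|$ that, at $b_J$, every member of $[s]\cup\{j\}$ is served and pays an amount in $(\Delta/2,w]$. If $J=\emptyset$, then $\F^s_x(b_J)\geq x(s+1)w=1$. The benchmark at this profile is positive, so someone is served. If $J\neq\emptyset$, each $\ell\in J$ is served at $b_{J\setminus\{\ell\}}$ for at most $w$ by induction, and by Lemma~\ref{lem:oneagent} the same is true at $b_J$. In both cases the payments at $b_J$ total at least $1$, and each of the $s+1$ members pays at most $w$. Each of them therefore pays more than $1-sw-\Delta/2=\Delta/2$, and in particular is served.

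The profiles $b_{[s]}$ and $v$ differ only in $j$'s bid. If $j$ were served at $v$, she would thus pay more than $\Delta/2\geq v^j$, which is impossible. So $j$ is served at $v$ only on $E_j$.

Let $\Sigma=\E[\sum_{j>s}v^j]=(m-s)\sigma a(1+K/4)\geq\sqrt K/8$. The first $s$ principals have total value $1/x\leq2$. Taking expectations in the approximation guarantee, and using the independence of $E_j$ and $v^j$, we obtain
\[
\frac\Sigma\zeta\leq2+\Sigma\cdot\frac{2^{s+1}}{\Delta\sqrt K}.
\]
Hence $\zeta\geq\sqrt K/(16+2^{s+1}/\Delta)$.
\end{proof}

\section{The Random Free-Pass Contract}\label{sec:rand}

\subsection{Approximation Lower Bound}

Before describing our random contract, we establish what it can hope to achieve. Under $\mathcal D$, most of the value belongs to low bidders, but serving them halves the revenue. A contract that must collect almost all of the fixed-price revenue can therefore serve few of them.

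\begin{theorem}\label{thm:randlb}
Fix $s\geq1$, let $m$ be sufficiently large in terms of $s$, and let $K=\lfloor\frac12\log_2m\rfloor$. For every $\eps\in[0,1)$, a universally \DSIC{} and \BB{} contract that is $(\zeta,\F^s_{1-\eps})$-approximate has
\[
\zeta\geq\frac K{32+8\eps K}=\Omega\Big(\min\Big\{\frac1\eps,\log m\Big\}\Big),
\]
even with one agent.
\end{theorem}

\begin{proof}
Use the notation of Section~\ref{sec:detlb}. Take $m$ so large that $\mu\geq16$, $\mu-2\sqrt\mu\geq s$ and $3K\leq2\sqrt\mu$. Let $c_1=(1-\eps)(\mu-2\sqrt\mu)$, and draw all $m$ values independently from $\mathcal D$. The number $T$ of principals with value $1$ has mean $\mu$ and variance at most $\mu$.

Fix a deterministic \DSIC{} and \BB{} contract. Write $v^j\A(v;j)=V^j_{\mathrm{hi}}+V^j_{\mathrm{lo}}$, where the first term is the contribution when $v^j=1$ and the second is the contribution when $v^j<1$. We claim that, conditionally on any $v^{-j}$,
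\begin{equation}\label{eq:tradeoff}
\E[p^j]\leq\E[V^j_{\mathrm{hi}}]-\frac2K\,\E[V^j_{\mathrm{lo}}].
\end{equation}
If $j$ is served at no support point, both sides vanish. If she is served only at $1$, the left side is at most $a$ and the right side equals $a$. Otherwise she is served at a point below $1$, and hence also at $1$. By Eq.~\eqref{eq:dist}, the left side is then at most $a/2$, and the right side is at least $a-\frac2K\cdot\frac{aK}4=a/2$.

At every profile, $\sum_j(V^j_{\mathrm{hi}}-p^j)\leq\max\{T-c_1,0\}$, because the payments total at least $c_1$ whenever someone is served. Summing Eq.~\eqref{eq:tradeoff} over $j$ gives
\[
\frac2K\,\E\Big[\sum_jV^j_{\mathrm{lo}}\Big]\leq\E\big[\max\{T-c_1,0\}\big]\leq(\mu-c_1)+\E|T-\mu|\leq\eps\mu+3\sqrt\mu .
\]
The expected eligible value is therefore at most $\mu+\frac K2(\eps\mu+3\sqrt\mu)\leq\mu(2+\eps K/2)$. Averaging over the coins extends this bound to random contracts.

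We turn to the benchmark. Let $\Sigma=\E[\SumV(v)]=\mu(1+K/4)\geq16$. As the values lie in $[0,1]$, the variance of $\SumV(v)$ is at most $\Sigma$. By Chebyshev's inequality, each of the conditions
\begin{equation}\label{eq:good}
T\geq\mu-2\sqrt\mu,\qquad\SumV(v)\geq\Sigma/2
\end{equation}
fails with probability at most $\frac14$. When both hold, $T\geq s$ and $\F^s_{1-\eps}(v)\geq(1-\eps)T\geq c_1$, so the benchmark is at least $\Sigma/2$. Its expectation is thus at least $\Sigma/4\geq\mu K/16$. Comparing the two expectations proves the theorem.
\end{proof}

\begin{remark}
For fixed $\gamma\in(0,1]$ and $K\geq8/\gamma$, Eq.~\eqref{eq:good} implies $\gamma\,\SumV(v)\geq\mu\geq c_1$. The same proof with $\eps=0$ therefore gives $\zeta\geq K/32$ against the budget $\gamma\,\SumV$. No constant fraction of the total value can replace the fixed-price revenue in our constant-factor guarantees.
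\end{remark}

\subsection{Algorithm Description}

Fix $\eps\in(0,1)$. Let $p=\eps/8$, $\eta=\eps/2$ and $D=\lceil\log_2(4/\eps)\rceil$. The contract \texttt{R-FRESCO} has three steps.
\begin{enumerate}
\item Place each principal in a set $Z$ independently with probability $p$.
\item Independently of $Z$, choose $u\in[D]$ uniformly, and take the ladder $\Lad_u$ of Lemma~\ref{lem:randladder}.
\item Run \FR{} with $s=1$, $X=[m]\setminus Z$, the ladder $\Lad_u$, the constant pass rule $Z$, and $\kappa=1$.
\end{enumerate}

\begin{theorem}\label{thm:rand}
\texttt{R-FRESCO} is universally \DSIC{} and universally \BB{}, runs in polynomial time, and is
\[
\Big(\frac{32\,\theta}\eps\Big\lceil\log_2\frac4\eps\Big\rceil,\ \F^1_{1-\eps}\Big)\text{-approximate}.
\]
The same ratio holds against $\F^s_{1-\eps}$ for every $s\geq1$.
\end{theorem}

No member of $X$ holds a pass, so the pass rule is $1$-safe under every outcome of the coins. Theorem~\ref{thm:fresco} then gives incentive compatibility, budget balance and the running time. It remains to prove the ratio.

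\subsection{Approximation Analysis}

A pass makes its holder eligible but removes her from the payers. Eligibility and success probability are therefore correlated, and we bound their product for one principal at a time. Fix $v$, and let $B=(1-\eps)\F^1(v)$.

\begin{lemma}\label{lem:event}
For every principal $j$ there is an event $G_j$, determined by $Z$ alone, such that $\Pr[G_j]\geq\eps/16$ and $\A(v;j)\geq f(\Lad_u(B))$ on $G_j$ for every $u$.
\end{lemma}

\begin{proof}
Choose $k$ with $k\pi^k(v)=\F^1(v)$, and let $H$ consist of the $k$ highest-ranked principals. We distinguish two cases.
\begin{enumerate}
\item $j\in H$ and $2pk\leq1$. Let $G_j$ be the event $Z\cap H=\emptyset$, which has probability at least $1-pk\geq\frac12$. On $G_j$ we have $\F^1(v^X)=\F^1(v)$, and $H$ supports every toll up to this amount. Hence $j$ is in the coalition whenever $S\neq\emptyset$.
\item $j\notin H$ or $2pk>1$. Let $G_j$ be the event that $j\in Z$ and $|Z\cap(H\setminus\{j\})|\leq2pk$. Independence and Markov's inequality give $\Pr[G_j]\geq p/2=\eps/16$. On $G_j$, principal $j$ holds a pass. By the case assumption, $|Z\cap H|\leq4pk=\eps k/2$. Hence $\F^1(v^X)\geq|H\setminus Z|\cdot\pi^k(v)\geq(1-\eps/2)\F^1(v)$.
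\end{enumerate}
In both cases $\A(v;j)=f(S)$ on $G_j$. The set $S$ is selected from $\Lad_u$ with the budget
\[
(1-\eta)\F^1(v^X)\geq(1-\eps/2)^2\F^1(v)\geq B,
\]
so $f(S)\geq f(\Lad_u(B))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Since $u$ is independent of $Z$, Lemmas~\ref{lem:event} and~\ref{lem:randladder} give, for every principal $j$,
\[
\E[\A(v;j)]\geq\frac\eps{16}\cdot\frac1D\sum_{u=1}^Df(\Lad_u(B))\geq\frac{\eps}{32\,\theta D}\,g(B).
\]
Multiplying by $v^j$ and summing over $j$ shows that the expected eligible value is at least $\frac\eps{32\theta D}\OPT(\mathcal I,\F^1_{1-\eps})$. The last assertion of the theorem follows from $\F^s\leq\F^1$.
\end{proof}

\begin{thebibliography}{AFGHIS11}

\bibitem[AFG$^+$11]{AFGHIS11}
G.~Aggarwal, A.~Fiat, A.~V. Goldberg, J.~D. Hartline, N.~Immorlica, and M.~Sudan.
Derandomization of auctions.
\emph{Games and Economic Behavior}, 72(1):1--11, 2011.

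\bibitem[AHT25]{AHT25}
G.~Aharoni, M.~Hoefer, and I.~Talgam-Cohen.
Welfare and beyond in multi-agent contracts.
In \emph{EC}, 2025. arXiv:2504.18876.

\bibitem[ALST24]{ALST24}
T.~Alon, R.~Lavi, E.~S. Shamash, and I.~Talgam-Cohen.
Incomplete information VCG contracts for common agency.
\emph{Operations Research}, 72(1), 2024.

\bibitem[DEFK23]{DEFK23}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Multi-agent contracts.
In \emph{STOC}, 2023.

\bibitem[DMRS18]{DMRS18}
S.~Dobzinski, A.~Mehta, T.~Roughgarden, and M.~Sundararajan.
Is Shapley cost sharing optimal?
\emph{Games and Economic Behavior}, 108, 2018.

\bibitem[FGHK02]{FGHK02}
A.~Fiat, A.~V. Goldberg, J.~D. Hartline, and A.~R. Karlin.
Competitive generalized auctions.
In \emph{STOC}, 2002.

\bibitem[FGPS25]{FGPS25}
M.~Feldman, Y.~Gal-Tzur, T.~Ponitka, and M.~Schlesinger.
Budget-feasible contracts.
In \emph{EC}, 2025. arXiv:2504.01773.

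\bibitem[GH03]{GH03}
A.~V. Goldberg and J.~D. Hartline.
Competitiveness via consensus.
In \emph{SODA}, 2003.

\bibitem[GHK$^+$06]{GHKSW06}
A.~V. Goldberg, J.~D. Hartline, A.~R. Karlin, M.~Saks, and A.~Wright.
Competitive auctions.
\emph{Games and Economic Behavior}, 55(2), 2006.

\bibitem[Hel10]{Hellwig10}
M.~F. Hellwig.
Utilitarian mechanism design for an excludable public good.
\emph{Economic Theory}, 44, 2010.

\bibitem[MP90]{MP90}
G.~J. Mailath and A.~Postlewaite.
Asymmetric information bargaining problems with many agents.
\emph{Review of Economic Studies}, 57(3), 1990.

\bibitem[MS01]{MS01}
H.~Moulin and S.~Shenker.
Strategyproof sharing of submodular costs: budget balance versus efficiency.
\emph{Economic Theory}, 18(3), 2001.

\bibitem[Mye81]{Myerson81}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem[Nor04]{Norman04}
P.~Norman.
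Efficient mechanisms for public goods with use exclusions.
\emph{Review of Economic Studies}, 71(4), 2004.

\bibitem[SLZ26]{SLZ26}
Y.~Shi, R.~Lavi, and J.~Zhang.
BROCADE: Broker-based contract design for the multi-agency model.
arXiv:2610.35291, 2026.

\end{thebibliography}

\end{document}
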